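\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PAsm}{\mathsf{ParAsm}(\A,\A')}
\newcommand{\RT}{\mathsf{RT}[\A,\A']}
\newcommand{\EW}{\mathsf{EW}[\A,\A']}
\newcommand{\eW}{\mathfrak{eW}}
\newcommand{\iR}{\mathfrak{iR}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\pairing}[1]{\langle #1\rangle}
\newcommand{\fst}{\mathsf{p}_1}
\newcommand{\snd}{\mathsf{p}_2}
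\newcommand{\upcl}{{\uparrow}}
\newcommand{\lew}{\le_{\mathsf{extW}}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\begin{frontmatter}
\title{The topos of extended Weihrauch degrees via Kripke semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extended Weihrauch reducibility, due to Bauer, compares computational problems
by allowing one query to an oracle. Maschio and Trotta showed that it gives
rise to a tripos, and that the relative realizability topos embeds in the
associated topos by an exact functor with an exact left adjoint. We give a
short proof of these results. After a transposition of arguments, the extended
Weihrauch doctrine is Kripke semantics inside realizability logic, with the
truth values as worlds. The tripos structure is then given by Kripke's clauses.
The embedding is the inclusion of the constant predicates, and its left adjoint
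is evaluation at the greatest world. The proof needs neither completions of
doctrines nor the Axiom of Choice.
\end{abstract}
\end{frontmatter}

\tableofcontents

\section{Introduction}

Several reducibilities of computability theory have recently been given a
categorical form. Trotta, Valenti and de Paiva \cite{TVP} described them by
doctrines. Bauer \cite{Bauer} interpreted the \emph{instance reducibility} of
constructive mathematics in relative realizability, and so obtained the
\emph{extended Weihrauch degrees}.

Maschio and Trotta \cite{MT} organized these degrees into a doctrine $\eW$ on
partitioned assemblies. Their main result is that $\eW$ is a tripos whose topos
$\EW$ contains the relative realizability topos $\RT$ as a reflective
subcategory, the inclusion and the reflector both being exact. Their proof goes
through a second doctrine $\iR$, defined as a full existential completion. They
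construct joins, implications, universal quantifiers and a generic element for
$\iR$, each with its own realizers, and transport this structure along an
isomorphism $\iR\cong\eW$. For the embedding they use the 2-functoriality of
the existential and exact completions, and the presentation of $\RT$ as an
exact completion \cite{RR}. Several of these steps use the Axiom of Choice.
Later, Maietti and Trotta \cite{MaT} showed that the full existential
completion of a doctrine is a tripos exactly when the category of elements of
that doctrine has weak dependent products and a generic proof. To apply this
criterion one still has to supply those two structures.

The aim of this paper is to obtain the whole result from one observation. An
extended Weihrauch predicate $f\colon\A\to\wp\wp(\A)$ can be transposed to a
realizability predicate on truth values,
$\widehat f(p)=\{a\mid p\in f(a)\}$. A reduction of $f$ to $g$ then amounts to
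a realizer of
\[
\widehat f(p)\;\vdash\;\exists q\,\bigl(\widehat g(q)\wedge(q\to p)\bigr).
\]
So a degree is an upward closed predicate, that is, a proposition of the Kripke
model whose worlds are the truth values. We prove this in every fibre
(Theorem~\ref{thm:iso}). Kripke's clauses \cite{Kripke} then supply the tripos
structure, with no realizers to construct (Proposition~\ref{prop:kripke}). The
embedding theorem (Theorem~\ref{thm:main}) holds because there is a greatest
world. From the literature we use only the realizability tripos and the basic
facts about triposes stated in Sections~\ref{sec:triposes} and~\ref{sec:ttt}.
The doctrine $\iR$ plays no role, but we also recover the isomorphism
$\iR\cong\eW$ (Proposition~\ref{prop:iR}). That is our only use of choice.

For single degrees the observation is not new. Bauer
\cite[Sec.~2.1 and Prop.~3.8]{Bauer} proved that the instance degrees are the
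upper sets of truth values, and that in relative realizability they are the
extended Weihrauch degrees. This is the closest earlier work. Lee and van
Oosten \cite[Sec.~2]{LvO} described the Heyting structure of the monotone maps
$\Omega\to\Omega$ in the effective topos. Kihara \cite{Kihara} related such
maps to ordinary and extended Weihrauch degrees. The formula we use in
Proposition~\ref{prop:iR} is the one-query operator considered by Ahman and
Bauer \cite{AB}. Building one tripos in the logic of another goes back to Pitts
\cite{PittsThesis}. Our contribution is to carry out the translation over every
partitioned assembly, and to derive the theorems of \cite{MT} from it directly.

\section{Preliminaries}

\subsection{Partial combinatory algebras}

We fix a partial combinatory algebra $\A$ and an elementary sub-PCA $\A'$, that
is, a subset closed under application and containing combinators
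$\mathsf k,\mathsf s$ for $\A$; see \cite{vO}. We write $\pairing{a,b}$ for
pairing and $\fst,\snd$ for the projections. A closed $\lambda$-abstraction
with constants in $\A'$ denotes an element of $\A'$. An assertion such as
$ea\in q$ includes the assertion that $ea$ is defined.

Let $\Sigma:=\wp(\A)$. For $p,q\in\Sigma$ put
\[
p\otimes q:=\{\pairing{a,b}\mid a\in p,\ b\in q\},\qquad
p\to q:=\{e\in\A\mid \forall a\in p\ (ea\in q)\}.
\]
Two programs can be packed into one by pairing and currying:

\begin{lemma}\label{lem:curry}
Consider the following conditions on $b,c\in\A$ and $p,q\in\Sigma$:
\begin{itemize}
\item[(i)] $\ell_1c=b$, and $\ell_2\pairing{c,w}\in p$ for all $w\in q$;
\item[(ii)] $ec\in\{b\}\otimes(q\to p)$.
\end{itemize}
Given $\ell_1,\ell_2\in\A'$, there is $e\in\A'$ for which (i) always implies
(ii). Given $e\in\A'$, there are $\ell_1,\ell_2\in\A'$ for which (ii) always
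implies (i).
\end{lemma}

\begin{proof}
Take $e:=\lambda c.\pairing{\ell_1c,\lambda w.\ell_2\pairing{c,w}}$ in the
first case. In the second, take $\ell_1:=\lambda c.\fst(ec)$ and
$\ell_2:=\lambda v.\snd(e(\fst v))(\snd v)$.
\end{proof}

\subsection{Partitioned assemblies}

\begin{definition}[partitioned assembly]
A \textbf{partitioned assembly} $X$ is a set $|X|$ with a function
$\varphi_X\colon|X|\to\A$. We call $\varphi_X(x)$ the \textbf{name} of $x$. A
\textbf{morphism} $h\colon Y\to X$ is a function $|Y|\to|X|$ for which some
$e\in\A'$ satisfies $e\varphi_Y(y)=\varphi_X(h(y))$ for all $y$.
\end{definition}

The resulting category $\PAsm$ has finite limits. Products and pullbacks are
those of sets, with a pair named by the pair of names. For a set $S$, let
$\nabla S$ be $S$ with every element named $\mathsf k$. Every function into
$\nabla S$ is a morphism.

\subsection{Triposes}\label{sec:triposes}

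\begin{definition}[tripos]
A \textbf{first order hyperdoctrine} on a category $\mathcal C$ with finite
limits is a functor $P$ from $\mathcal C^{\mathrm{op}}$ to Heyting algebras
such that every reindexing $h^*:=P(h)$ has adjoints
$\exists_h\dashv h^*\dashv\forall_h$, subject to the Beck--Chevalley condition
for all pullbacks. It is a \textbf{tripos} if it also has \textbf{weak power
objects}: for each $X$ there are an object $\mathrm PX$ and an element
${\in_X}$ of $P(X\times\mathrm PX)$ such that every element of every
$P(X\times Y)$ equals $(\id_X\times h)^*({\in_X})$ for some
$h\colon Y\to\mathrm PX$.
\end{definition}

Frobenius reciprocity holds because $h^*$ preserves implication. Many-sorted
intuitionistic first order logic is sound in every first order hyperdoctrine
\cite{HJP,Pitts}, so we may reason with formulas and sequents.

\begin{example}[\cite{HJP,BvO,vO}]
The \textbf{relative realizability tripos} $\cP$ is a tripos on $\mathsf{Set}$.
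Its fibre $\cP(S)$ is the poset reflection of $\Sigma^S$, where
$\alpha\le\beta$ if some $e\in\A'$ lies in $\alpha(s)\to\beta(s)$ for all
$s\in S$. Reindexing is precomposition. Top, bottom, meet and implication are
given pointwise by $\A$, $\emptyset$, $\otimes$ and $\to$, and $\exists_h$
takes unions over the fibres of $h$.
\end{example}

As usual in realizability, we let variables range over partitioned assemblies
by relativizing to the predicate $E_X(x):=\{\varphi_X(x)\}$. Let $\cQ(X)$ be
the poset reflection of $\cP(|X|)$ for the preorder $\alpha\vdash\beta$ defined
by $E_X\wedge\alpha\le\beta$. Explicitly,
\begin{equation}\label{eq:entail}
\alpha\vdash\beta\iff
\exists e\in\A'\ \forall x\ \forall a\in\alpha(x)\
\bigl(e\pairing{\varphi_X(x),a}\in\beta(x)\bigr).
\end{equation}

\begin{lemma}\label{lem:Q}
With reindexing by precomposition, $\cQ$ is a first order hyperdoctrine on
$\PAsm$. Its connectives are those of $\cP$, and its quantifiers along
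$h\colon Y\to X$ send $\alpha$ to $\exists_h(E_Y\wedge\alpha)$ and
$\forall_h(E_Y\to\alpha)$, computed in $\cP$.
\end{lemma}

\begin{proof}
$\cQ(X)$ is the quotient of the Heyting algebra $\cP(|X|)$ by the filter
generated by $E_X$. A morphism $h$ satisfies $E_Y\le h^*E_X$, so $h^*$ descends
to the quotients. The same inequality and the adjunctions in $\cP$ give
\begin{align*}
E_X\wedge\exists_h(E_Y\wedge\alpha)\le\beta
 &\iff E_Y\wedge\alpha\le h^*\beta,\\
E_X\wedge\beta\le\forall_h(E_Y\to\alpha)
 &\iff E_Y\wedge h^*\beta\le\alpha.
\end{align*}
Let $W$ be the pullback of $h$ and $m\colon Z\to X$, with projections
$h'\colon W\to Z$ and $m'\colon W\to Y$. Then
$E_W={h'}^*E_Z\wedge {m'}^*E_Y$, so in $\cP$ we have
\[
\exists_{h'}(E_W\wedge {m'}^*\alpha)=E_Z\wedge m^*\exists_h(E_Y\wedge\alpha).
\]
Since $E_Z$ is the top of $\cQ(Z)$, this is the Beck--Chevalley condition for
$\exists$. The condition for $\forall$ follows by taking right adjoints.
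\end{proof}

\noindent\textbf{Notation:} in formulas of $\cQ$, the variables $p,q$ have sort
$\nabla\Sigma$. Their names are constant, so they can be left out of
\eqref{eq:entail}, and $\exists q$ is the union over $q\in\Sigma$. We also use
$p$ as a formula, interpreted by the identity function of $\Sigma$. Any
function $\alpha\colon|Y|\to\Sigma$ is a morphism $Y\to\nabla\Sigma$, and
substituting it into the formula $p$ yields the predicate $\alpha$. In
particular we can substitute $\top:=\A$ for $p$.

\section{Instance reducibility and extended Weihrauch degrees}

We recall the two doctrines on $\PAsm$ introduced in \cite{MT}. The fibre of
the first over $1$ is Bauer's poset of extended Weihrauch degrees.

\begin{definition}[extended Weihrauch doctrine]\label{def:eW}
For functions $f,g\colon|X|\times\A\to\wp(\Sigma)$, write $f\lew g$ if there
are $\ell_1,\ell_2\in\A'$ with the following property. Whenever $p\in f(x,a)$
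and $c=\pairing{\varphi_X(x),a}$, the element $\ell_1c$ is defined, and there
is $q\in g(x,\ell_1c)$ such that $\ell_2\pairing{c,w}\in p$ for all $w\in q$.
The \textbf{extended Weihrauch doctrine} $\eW$ has the poset reflections of
these preorders as fibres, and reindexing by precomposition.
\end{definition}

That $\lew$ is a preorder respected by precomposition will also be clear from
the proof of Theorem~\ref{thm:iso}.

\begin{remark}
In \cite[Def.~5.1]{MT} as printed, $\ell_2$ receives $\pairing{a,w}$ instead of
$\pairing{c,w}$. Call that relation $\preceq$. It need not be transitive, and
$\lew$ is the preorder it generates. Indeed, $\preceq$ is contained in $\lew$.
Let $f_|(x,a)$ be $f(x,\snd a)$ if $\fst a=\varphi_X(x)$ and $\snd a$ is
defined, and $\emptyset$ otherwise. Then $f\lew g$ implies
$f\preceq f_|\preceq g$, since each input of $f_|$ contains the name of $x$.
The two relations differ in Kleene's first model: on $(\mathbb N,\id)$, take
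$f(n,a)=\{\{n\}\}$ and $g(n,a)=\{\{0\}\}$. Finally, reindexing in \cite{MT} is
precomposition followed by $(-)_|$, and $f_|$ is equivalent to $f$. So
Definition~\ref{def:eW} describes the doctrine of \cite{MT}.
\end{remark}

\begin{definition}[doctrine of instance reducibilities]
Consider pairs $(m,\alpha)$ of a morphism $m\colon Y\to X$ and a function
$\alpha\colon|Y|\to\Sigma$. Given another such pair $(n\colon Z\to X,\beta)$,
write $(m,\alpha)\le(n,\beta)$ if there are a morphism $h\colon Y\to Z$ with
$nh=m$ and an $\ell\in\A'$ with $\ell\pairing{\varphi_Y(y),w}\in\alpha(y)$ for
all $y$ and all $w\in\beta(h(y))$. The \textbf{doctrine of instance
reducibilities} $\iR$ has the poset reflections of these preorders as fibres,
and reindexing by pullback.
\end{definition}

\section{A tripos for extended Weihrauch degrees}

We now reason in the logic of $\cQ$. Think of $p$ and $q$ as worlds of a Kripke
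model, with $q$ accessible from $p$ when $p\to q$. This relation is provably
reflexive and transitive, and $\top$ is a greatest world.

\begin{definition}[monotone predicate]
A predicate $F\in\cQ(X\times\nabla\Sigma)$ is \textbf{monotone} if
\[
F(x,p)\wedge(p\to q)\;\vdash\;F(x,q).
\]
We write $\cK(X)$ for the poset of monotone predicates, and reindex along $h$
by $(h\times\id)^*$.
\end{definition}

By reflexivity and transitivity, the least monotone predicate above an
arbitrary $F\in\cQ(X\times\nabla\Sigma)$ is
\[
\upcl F(x,p):=\exists q\,\bigl(F(x,q)\wedge(q\to p)\bigr)
=\bigcup_{q\in\Sigma}F(x,q)\otimes(q\to p).
\]
Like every operation defined by a formula, $\upcl$ commutes with reindexing in
$x$.

\begin{theorem}\label{thm:iso}
For $f\colon|X|\times\A\to\wp(\Sigma)$, put
$\widehat f(x,p):=\{a\mid p\in f(x,a)\}$. Then $f\mapsto\upcl\widehat f$ is a
natural isomorphism $\eW\cong\cK$.
\end{theorem}

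\begin{proof}
By \eqref{eq:entail}, $\widehat f\vdash\upcl\widehat g$ says that some
$e\in\A'$ has the following property: whenever $p\in f(x,a)$, there are
$b\in\A$ and $q\in g(x,b)$ with
\[
e\pairing{\varphi_X(x),a}\in\{b\}\otimes(q\to p).
\]
By Lemma~\ref{lem:curry} this is equivalent to $f\lew g$. Hence
\[
f\lew g\iff\widehat f\vdash\upcl\widehat g
\iff\upcl\widehat f\vdash\upcl\widehat g .
\]
The map is onto, because every function $|X|\times\Sigma\to\Sigma$ has the form
$\widehat f$ and $\upcl$ fixes monotone predicates. It is natural, because
transposition and $\upcl$ commute with precomposition.
\end{proof}

\begin{proposition}\label{prop:kripke}
$\cK$, and therefore $\eW$, is a tripos. Its finite meets, finite joins and
quantifiers are computed in $\cQ$, with $p$ as a parameter.
\end{proposition}

\begin{proof}
The monotone predicates include top and bottom and are closed under $\wedge$
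and $\vee$. They are closed under $\exists_{h\times\id}$ and
$\forall_{h\times\id}$, because the hypothesis $p\to q$ does not mention the
quantified variable. So $\cK$ inherits these operations from $\cQ$, together
with the adjunctions and the Beck--Chevalley conditions.

Implication is given by Kripke's clause
\[
(F\Rightarrow G)(x,p):=
\forall q\,\bigl(((p\to q)\wedge F(x,q))\to G(x,q)\bigr).
\]
It is monotone by transitivity, and it commutes with reindexing. For monotone
$H$, the sequent $H\vdash F\Rightarrow G$ is equivalent to
\[
H(x,p)\wedge(p\to q)\wedge F(x,q)\;\vdash\;G(x,q).
\]
This gives $H\wedge F\vdash G$ on putting $q:=p$. Conversely, it follows from
$H\wedge F\vdash G$ by the monotonicity of $H$.

For weak power objects take $\mathrm PX:=\nabla(\Sigma^{|X|\times\Sigma})$ and
${\in_X}:=\upcl\mathsf{ev}$, where $\mathsf{ev}(x,t,p):=t(x,p)$. Given a
function $F$ representing an element of $\cK(X\times Y)$, the function
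$h(y):=F(-,y,-)$ is a morphism $Y\to\mathrm PX$. Reindexing ${\in_X}$ along
$\id_X\times h$ gives $\upcl F=F$.
\end{proof}

The next result is not used afterwards. We include it to recover
\cite[Thms.~4.11 and~5.3]{MT} as well.

\begin{proposition}\label{prop:iR}
Assume the Axiom of Choice. Then $\iR\cong\cK$. Hence $\iR$ is a tripos
isomorphic to $\eW$.
\end{proposition}

\begin{proof}
For $m\colon Y\to X$ and $\alpha\colon|Y|\to\Sigma$, apply the quantifier
$\exists_m$ of $\cK$ to the monotone predicate $\alpha(y)\to p$. The result is
\[
I(m,\alpha)(x,p):=\bigcup_{m(y)=x}\{\varphi_Y(y)\}\otimes(\alpha(y)\to p).
\]
By Beck--Chevalley, $I$ commutes with reindexing. For $G\in\cK(X)$,
\begin{align*}
I(m,\alpha)\vdash G&\iff\alpha(y)\to p\;\vdash\;G(m(y),p)\\
&\iff\top\;\vdash\;G(m(y),\alpha(y)).
\end{align*}
The second equivalence holds by putting $p:=\alpha(y)$ in one direction and by
monotonicity in the other. For $G=I(n,\beta)$, the last sequent says that for
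some $e\in\A'$, every $y$ has a $z$ with $n(z)=m(y)$ and
$e\varphi_Y(y)\in\{\varphi_Z(z)\}\otimes(\beta(z)\to\alpha(y))$. By choosing
such a $z=h(y)$ for each $y$ and applying Lemma~\ref{lem:curry}, we see that
this is equivalent to $(m,\alpha)\le(n,\beta)$.

Finally, let $F$ represent an element of $\cK(X)$. Let $Y$ be the set
$\{(x,q,a)\mid a\in F(x,q)\}$ with names $\pairing{\varphi_X(x),a}$, and let
$m$ and $\alpha$ be its first two projections. Then
$I(m,\alpha)=\upcl(E_X\wedge F)=F$ in $\cK(X)$, so $I$ is onto.
\end{proof}

\section{A topos for extended Weihrauch degrees}

\subsection{The tripos-to-topos construction}\label{sec:ttt}

Let $P$ be a first order hyperdoctrine. An \textbf{object} of the category
$\sT_P$ is a pair $(X,\rho)$ with $\rho\in P(X\times X)$ symmetric and
transitive. An \textbf{arrow} $(X,\rho)\to(Y,\sigma)$ is an element
$\theta\in P(X\times Y)$ such that
\begin{itemize}
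\item[(A1)] $\theta(x,y)\vdash\rho(x,x)\wedge\sigma(y,y)$;
\item[(A2)] $\rho(x,x')\wedge\theta(x,y)\wedge\sigma(y,y')\vdash\theta(x',y')$;
\item[(A3)] $\theta(x,y)\wedge\theta(x,y')\vdash\sigma(y,y')$;
\item[(A4)] $\rho(x,x)\vdash\exists y\,\theta(x,y)$.
\end{itemize}
The identity of $(X,\rho)$ is $\rho$, and $\theta$ followed by $\gamma$ is
$\exists y\,(\theta(x,y)\wedge\gamma(y,z))$. We use the following standard
facts; see \cite[Sec.~2]{HJP}, \cite{Pitts} and \cite[Sec.~2.2]{vO}.

\begin{theorem}\label{thm:ttt}
The category $\sT_P$ is exact, and it is a topos if $P$ is a tripos. Moreover,
for arrows $\theta,\gamma\colon(X,\rho)\to(Y,\sigma)$:
\begin{itemize}
\item[(a)] if $\theta\vdash\gamma$, then $\theta=\gamma$;
\item[(b)] $(1,\top)$ is terminal, the product of $(X,\rho)$ and $(Y,\sigma)$
is $X\times Y$ with the relation $\rho(x,x')\wedge\sigma(y,y')$, and the
equalizer of $\theta$ and $\gamma$ is $X$ with the relation
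$\rho(x,x')\wedge\exists y\,(\theta(x,y)\wedge\gamma(x,y))$, with the evident
projections and inclusion;
\item[(c)] $\theta$ is a regular epimorphism if and only if
$\sigma(y,y)\vdash\exists x\,\theta(x,y)$.
\end{itemize}
\end{theorem}

All these formulas use only $\top$, $\wedge$ and $\exists$. Suppose that
$b\colon P\to P'$ is a natural transformation of hyperdoctrines on the same
base that preserves these three operations. Then applying $b$ to predicates is
a functor $\sT_b\colon\sT_P\to\sT_{P'}$. By (b) and (c) it is \textbf{exact}:
it preserves finite limits and regular epimorphisms.

The \textbf{relative realizability topos} is $\RT:=\sT_{\cP}$. Passing from
$\cP$ to $\cQ$ does not change it, because names can be absorbed into the
relation $\rho$.

\begin{lemma}\label{lem:names}
There are equivalences $U\colon\sT_{\cQ}\to\RT$ and $N\colon\RT\to\sT_{\cQ}$
with $UN=\id$.
\end{lemma}

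\begin{proof}
Each element $\alpha$ of $\cQ(X)$ has exactly one representative in $\cP(|X|)$
that lies below $E_X$, namely $E_X\wedge\alpha$. Call it \emph{normal}. Let $U$
pass to underlying sets and normal representatives.

By Lemma~\ref{lem:Q}, reading a sequent in $\cQ$ rather than in $\cP$ adds a
hypothesis $E(x)$ for each free variable $x$, and a conjunct $E(y)$ under each
$\exists y$. In symmetry, transitivity and (A1)--(A4), every free variable
occurs on the left. In (A4) and in composites, the bound variable occurs in the
body. So for normal predicates these additions are redundant, and the axioms
and composites are the same in $\cQ$ as in $\cP$. By (A1), every arrow of
$\sT_{\cP}$ between normal relations is itself normal. Hence $U$ is a full and
faithful functor.

Since $E_{\nabla S\times\nabla S}$ is the top element, we have
$U(\nabla S,\rho)=(S,\rho)$. Therefore $N(S,\rho):=(\nabla S,\rho)$ extends
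uniquely to a functor with $UN=\id$. As $U$ is full and faithful,
$NU\cong\id$.
\end{proof}

\subsection{The topos of extended Weihrauch degrees}

\begin{definition}[\cite{MT}]
The \textbf{topos of extended Weihrauch degrees} is $\EW:=\sT_{\eW}$.
\end{definition}

It is a topos by Proposition~\ref{prop:kripke}. We identify it with $\sT_{\cK}$
by Theorem~\ref{thm:iso}.

\begin{theorem}[{\cite[Thm.~6.8]{MT}}]\label{thm:main}
For every PCA $\A$ and elementary sub-PCA $\A'$, there is a full and faithful
functor $R\colon\RT\to\EW$ with a left adjoint $L$, such that $LR=\id$ and both
$L$ and $R$ are exact.
\end{theorem}

\begin{proof}
Define $r\colon\cQ\to\cK$ and $l\colon\cK\to\cQ$ by
\[
(r\alpha)(x,p):=\alpha(x),\qquad (lF)(x):=F(x,\top).
\]
Then $lr=\id$, and $F\vdash rlF$ because $F$ is monotone. Both maps are
reindexings in the variable $p$ alone. By Proposition~\ref{prop:kripke} they
are therefore natural and preserve $\top$, $\wedge$ and $\exists$. So
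\[
R:=\sT_r\circ N\qquad\text{and}\qquad L:=U\circ\sT_l
\]
are exact functors with $LR=\id$.

Let $(X,\rho)$ be an object of $\sT_{\cK}$ and $(Y,\sigma)$ an object of
$\sT_{\cQ}$. We claim that $\gamma\mapsto l\gamma$ is a bijection
\[
\sT_{\cK}\bigl((X,\rho),(Y,r\sigma)\bigr)\longrightarrow
\sT_{\cQ}\bigl((X,l\rho),(Y,\sigma)\bigr).
\]
For $\theta$ on the right, consider the monotone predicate
\[
\overline\theta(x,y,p):=\rho(x,x,p)\wedge\theta(x,y).
\]
It inherits (A1) and (A3) directly from $\theta$. It inherits (A2) and (A4)
because $\rho(x,x',p)$ entails both $\rho(x,x',\top)$ and $\rho(x',x',p)$. So
it is an arrow $(X,\rho)\to(Y,r\sigma)$, and $l\overline\theta=\theta$ by (A1)
for $\theta$. For $\gamma$ on the left, (A1) and monotonicity give
\[
\gamma(x,y,p)\;\vdash\;\rho(x,x,p)\wedge\gamma(x,y,\top).
\]
This says $\gamma\vdash\overline{l\gamma}$, so $\gamma=\overline{l\gamma}$ by
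Theorem~\ref{thm:ttt}(a). The claim follows.

Since $U$ is full and faithful, applying $L$ is thus a bijection from arrows
$B\to RC$ to arrows $LB\to LRC=C$, for all $B$ in $\EW$ and $C$ in $\RT$. It is
natural because $L$ is a functor and $LR=\id$. Hence $L\dashv R$ with the
identity as counit, and so $R$ is full and faithful.
\end{proof}

A full and faithful functor between toposes with a finite-limit-preserving left
adjoint is, up to equivalence, the inclusion of the sheaves for a
Lawvere--Tierney topology \cite[Sec.~VII.4]{MM}. This gives:

\begin{corollary}
There is a Lawvere--Tierney topology $j$ on $\EW$ with
$\RT\simeq\mathsf{sh}_j(\EW)$.
\end{corollary}

For Kleene's second model and its computable elements, $\RT$ is the
Kleene--Vesley topos. Next, $\cQ(1)=\cP(1)$ is by definition the opposite of
the poset of Medvedev degrees of $(\A,\A')$. So the relations $lr=\id$ and
$F\vdash rlF$ also give the last result of \cite{MT}:

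\begin{corollary}
The map $r$ embeds the opposite of the Medvedev degrees into the extended
Weihrauch degrees, and $l$ is its left adjoint.
\end{corollary}

These are the same maps as in \cite{MT}. Indeed, $l$ sends the degree of $f$ to
$\exists q\,\widehat f(q)=\{a\mid f(a)\neq\emptyset\}$. In the other direction,
given $\Lambda\subseteq\A$, let $g(a)$ be $\{\emptyset\}$ for $a\in\Lambda$ and
$\emptyset$ otherwise. Then $\upcl\widehat g(p)=\Lambda\otimes(\emptyset\to p)$,
which represents $r\Lambda$.

\section*{Conclusions}

The two parts of the theorem of Maschio and Trotta come from two properties of
implication between truth values. It is a preorder, and so the extended
Weihrauch doctrine is a tripos. It has a greatest element, and so the
realizability topos is a subtopos with an exact inclusion. The definition of
extended Weihrauch reducibility enters only once, in Theorem~\ref{thm:iso},
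where its two programs are recognized as the components of a single realizer.

\end{document}
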